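# Non-Gaussian Entanglement of Two Magnetically Coupled Modes at Arbitrary Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the entanglement of two harmonic oscillators coupled through angular momentum grows with their quantum numbers $(n,m)$, without assuming weak coupling or near resonance. The growth is governed by a single number $g$, which we obtain in closed form. We prove the following results. $(i)$ For all $(n,m)$, the von Neumann entropy differs from $\ln\big[1+g\sqrt{(n+1/2)(m+1/2)}\,\big]$ by at most an absolute constant. This holds for every two-mode Gaussian unitary acting on a Fock state, and hence at all times. $(ii)$ For $n\to\infty$ at fixed $m$, the Schmidt modes have an explicit limiting distribution, which gives the exact constant term of the entropy. $(iii)$ In this limit, anisotropy increases the entanglement above an explicit coupling threshold, and it generically destroys the periodic revivals found at weak coupling.

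## 1 Introduction

Entanglement is a basic resource of quantum information processing [1]. For a pure bipartite state it is fixed by the Schmidt modes $\lambda_k$, the eigenvalues of either reduced density matrix. It is usually measured by the von Neumann entropy $S_v=-\sum_k\lambda_k\ln\lambda_k$ or by the Schmidt parameter $K=(\sum_k\lambda_k^2)^{-1}$. For Gaussian states both follow from the covariance matrix. For non-Gaussian states, $S_v$ generally requires the spectrum of an operator of infinite rank.

Coupled oscillators illustrate this difficulty. With angular momentum coupling, the Gaussian case was solved by Rebón, Rossignoli and Canosa [2,3]. For excited states, Hab-arrih, Jellal and Merdaci [4], following Makarov [5], expressed the $\lambda_k$ through Jacobi polynomials and observed numerically that $S_v$ increases with $(n,m)$. They assumed weak coupling and near resonance, where the interaction reduces to a beam splitter. At arbitrary coupling, exact formulas for the purity $1/K$ are known for position coupling [6,7], including time-dependent parameters [8]. These formulas do not determine $S_v$.

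Less is known about the entropy itself. A beam splitter with input $|n,0\rangle$ gives the binomial entropy $\frac12\ln n+O(1)$ [9]. Duan, Kovner and Skokov [10] found a logarithmic law by a WKB approximation, for weak position coupling and widely separated frequencies. Upper bounds have been proved for oscillator systems with one excitation [11]. Under unstable quadratic Hamiltonians, the linear growth rate in time is known for general initial states [12].

Motivated by these works, we remove both assumptions of [4]. Our first result, Eq. (29), bounds $S_v$ from both sides within an absolute constant, for all quantum numbers, couplings and times. Our second result, Eqs. (28) and (30), gives the limiting distribution of the Schmidt modes and the exact asymptotics of $S_v$ and $K$ when one mode is highly excited.

In Sec. 2 we diagonalize the Hamiltonian and introduce the invariants that control the entanglement. The Schmidt modes are studied in Sec. 3. In Sec. 4 we deduce the behavior of both quantifiers and discuss the roles of asymmetry, anisotropy and magnetic coupling. Sec. 5 treats the dynamics, and Sec. 6 concludes.

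## 2 Hamiltonian of two modes

With $\hbar=1$, the model of [4] is

$$H=\tfrac12\left(p_1^2+p_2^2+\omega_1^2x_1^2+\omega_2^2x_2^2\right)+\omega_c(x_1p_2-x_2p_1).\tag{1}$$

As there, we write $R=\omega_1^2/\omega_2^2$ and $r=\omega_c/\omega_2$. In the conjugate variables $X=(x_1,p_2)^T$ and $Y=(p_1,-x_2)^T$,

$$H=\tfrac12Y^T\mathsf TY+\tfrac12X^T\mathsf VX,\qquad \mathsf T=\begin{pmatrix}1&\omega_c\\ \omega_c&\omega_2^2\end{pmatrix},\qquad \mathsf V=\begin{pmatrix}\omega_1^2&\omega_c\\ \omega_c&1\end{pmatrix}.\tag{2}$$

For stationary states we take $0<\omega_c<\min(\omega_1,\omega_2)$, which is the whole range of positive couplings where $\mathsf T$ and $\mathsf V$ are positive definite. There is then a real matrix $\mathsf S$ with

$$\mathsf S^T\mathsf V\mathsf S=\mathsf S^{-1}\mathsf T\mathsf S^{-T}=\Sigma=\operatorname{diag}(\sigma_1,\sigma_2).\tag{3}$$

The substitution $X=\mathsf SQ$, $Y=\mathsf S^{-T}P$ gives $H=\frac12\sum_j\sigma_j(Q_j^2+P_j^2)$. From the trace and determinant of $\mathsf{TV}$ we get

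$$\sigma_1\pm\sigma_2=\sqrt{(\kappa_1\pm\kappa_2)^2+4\omega_c^2},\qquad \kappa_j=\sqrt{\omega_j^2-\omega_c^2}.\tag{4}$$

The stationary state $\psi_{n,m}$ is the Fock state $|n,m\rangle$ of the modes $Z_j=(Q_j,P_j)^T$. The physical oscillators $Z_A=(x_1,p_1)^T$ and $Z_B=(x_2,p_2)^T$ have the form

$$Z_A=M_1Z_1+M_2Z_2,\qquad Z_B=M_3Z_1+M_4Z_2.\tag{5}$$

**In Secs. 3 and 4.1, Eq. (5) may be any real linear canonical transformation.** Let $\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, and let $u\ge v\ge0$ be the singular values of $\mathsf C=M_1^T\Omega M_2$. We define

$$\tau=\det M_1,\qquad g=u+v,\qquad a=n+\tfrac12,\qquad b=m+\tfrac12,\qquad D=g\sqrt{ab}.\tag{6}$$

Since (5) is canonical, $\det M_2=1-\tau$, $uv=|\tau(1-\tau)|$ and $M_3^T\Omega M_4=-\mathsf C$. At least one of $M_1,M_2$ is invertible. Thus $g=0$ exactly when the other vanishes, and the state is then separable. For the stationary states of (1), the Appendix gives

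$$u\pm v=\frac{\omega_c\,|\kappa_1\pm\kappa_2|}{\sqrt{\kappa_1\kappa_2}\,(\sigma_1\mp\sigma_2)},\qquad \tau=\frac12+\frac{\omega_1^2-\omega_2^2}{2(\sigma_1^2-\sigma_2^2)}\in(0,1).\tag{7}$$

We need two more consequences of (5). First, oscillator $A$ has covariance matrix $aM_1M_1^T+bM_2M_2^T$. By the Cauchy–Binet formula its determinant is

$$\nu^2=a^2\tau^2+b^2(1-\tau)^2+ab(u^2+v^2).\tag{8}$$

Second, if $\tau\neq0$, a canonical transformation of $A$ alone makes $M_1/\sqrt{|\tau|}$ orthogonal. Rotations of $Z_A$ and $Z_2$ then diagonalize $M_2$, and a rotation of $Z_1$ diagonalizes $M_1$. None of these operations changes the Schmidt modes. The new quadratures of $A$ are

$$x_A=\sqrt{|\tau|}\,Q_1+\frac{u}{\sqrt{|\tau|}}Q_2,\qquad p_A=\epsilon\sqrt{|\tau|}\,P_1+\frac{\epsilon' v}{\sqrt{|\tau|}}P_2,\tag{9}$$

with signs $\epsilon,\epsilon'$. Their number operator $N_A$ satisfies

$$N_A+\tfrac12=\tfrac{|\tau|}{2}(Q_1^2+P_1^2)+\left(uQ_1Q_2+\epsilon\epsilon' vP_1P_2\right)+\frac{u^2Q_2^2+v^2P_2^2}{2|\tau|}.\tag{10}$$

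## 3 Schmidt decomposition

Throughout this section $g>0$. We order the Schmidt modes as $\lambda_1\ge\lambda_2\ge\cdots$. For any two-mode vector $\Psi$, not necessarily normalized, we put $\|\Psi\|_p=(\sum_k\lambda_k^{p/2})^{1/p}$. This is the Schatten norm of the kernel $\Psi(x_1,x_2)$. In particular, $\|\Psi\|_2$ is the usual norm and $\|\Psi\|_\infty$ is the largest overlap with a normalized product state.

### 3.1 Coherent-state representation

A Fock state is a superposition of coherent states on a circle [13]. We insert a weight $f$ in this representation:

$$\psi_f=c_nc_m\int f(\phi,\phi')\,e^{-in\phi-im\phi'}\,|\sqrt a\,e^{i\phi}\rangle_1|\sqrt b\,e^{i\phi'}\rangle_2\,d\mu,\qquad d\mu=\frac{d\phi\,d\phi'}{4\pi^2}.\tag{11}$$

Here $c_n^2=e^an!/a^n$ and $c_m^2=e^bm!/b^m$. The Stirling bound $n!\le\sqrt{2\pi}(a/e)^a$ gives $c_n^2\le\sqrt{2\pi a}$, and likewise $c_m^2\le\sqrt{2\pi b}$.

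The amplitude $\langle k,l|\psi_f\rangle$ is the Fourier coefficient of $f$ with index $(n-k,m-l)$, multiplied by $(a^{k-n}b^{l-m}n!\,m!/k!\,l!)^{1/2}$. This factor is at most one, because $a^k/k!$ is largest at $k=n$ and $b^l/l!$ at $l=m$. Hence

$$\psi_{f=1}=\psi_{n,m},\qquad \|\psi_f\|_2^2\le\int|f|^2d\mu.\tag{12}$$

Let $\mathbf e(\phi)=(\cos\phi,\sin\phi)^T$ and let $\dot{\mathbf e}$ be its derivative. In the phase plane of $A$, the coherent state in (11) is centered at $z_A=\sqrt{2a}M_1\mathbf e(\phi)+\sqrt{2b}M_2\mathbf e(\phi')$. The center $z_B$ is defined in the same way from $M_3,M_4$. The maps $(\phi,\phi')\mapsto z_A,z_B$ have Jacobians $\pm2\sqrt{ab}\,J$, where

$$J(\phi,\phi')=\dot{\mathbf e}(\phi)^T\mathsf C\,\dot{\mathbf e}(\phi').\tag{13}$$

After a shift of $\phi$, we can write $J=(u^2\cos^2\phi+v^2\sin^2\phi)^{1/2}\cos(\phi'-c(\phi))$ for some phase $c(\phi)$. The logarithms of these two factors, in absolute value, have means $\ln\frac{u+v}{2}$ and $-\ln2$. Therefore

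$$\int\ln|J|\,d\mu=\ln\frac g4,\qquad \mu\{|J|<2g\delta\}\le4\sqrt\delta\quad(\delta>0).\tag{14}$$

For the second statement, note that $u\ge g/2$. On the set in question, one of $|\cos\phi|$ and $|\cos(\phi'-c)|$ is thus below $2\sqrt\delta$, and each event has measure at most $2\sqrt\delta$.

### 3.2 Moments of the Schmidt modes

The Gaussian state $\psi_{0,0}$ has a Schmidt decomposition $\sum_{k\ge0}\gamma_k|A_k\rangle|B_k\rangle$ with $\gamma_k=\sqrt{1-q^2}\,q^k$. Here $(1+q^2)/(1-q^2)=2\nu_0$, and $\nu_0$ is given by (8) with $a=b=\frac12$ [14]. Since $4\nu_0^2\le1+g^2$,

$$\Big(\sum_k\gamma_k\Big)^2=\frac{1+q}{1-q}=2\nu_0+\sqrt{4\nu_0^2-1}\le1+2g.$$

Up to a phase, the coherent state in (11) is $U(z_A)\otimes U(z_B)\psi_{0,0}$, where $U$ is the displacement operator.

Prescribing $z_A$ imposes two linear equations on two unit vectors. By Bézout's theorem there are at most four solutions with $J\ne0$. We change variables to $z_A$ and use $\int|\langle\Phi|U(z)|A_k\rangle|^2d^2z=2\pi$, valid for any unit vector $\Phi$. This gives

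$$\int|J|\,|\langle\Phi|U(z_A)|A_k\rangle|^2d\mu\le\frac{4\cdot2\pi}{4\pi^2\cdot2\sqrt{ab}}=\frac1{\pi\sqrt{ab}}.\tag{15}$$

The same bound holds for $B$. Taking the overlap of (11) with a product state and applying the Cauchy–Schwarz inequality for each $k$, we find

$$\|\psi_f\|_\infty^2\le\frac{2(1+2g)}{\pi\sqrt{ab}}\,\sup|f/J|^2.$$

Consider the linear map $h\mapsto\psi_{Jh}$ on the measure space with measure $J^2d\mu$. Eq. (12) bounds it from $L^2$ to $\|\cdot\|_2$, and the last inequality bounds it from $L^\infty$ to $\|\cdot\|_\infty$. By Riesz–Thorin interpolation [15], its norm from $L^p$ to $\|\cdot\|_p$ is at most the product of these two norms raised to the powers $2/p$ and $1-2/p$. Choosing $h=1/J$ and $p=2+2s$, we obtain for $\psi_{n,m}$

$$\sum_k\lambda_k^{1+s}\le\left(\frac{2(1+2g)}{\pi\sqrt{ab}}\right)^{s}\int|J|^{-2s}d\mu,\qquad0<s<\tfrac12.\tag{16}$$

### 3.3 A bound uniform in the coupling

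Estimate (16) loses a factor of $g$ when $g$ is small. To avoid this loss, we cut the torus into cells and treat separately those near $J=0$. Both this device and the interpolation above are borrowed from the theory of degenerate oscillatory integrals [16].

Divide the circle into $N\ge4$ arcs of length $\delta=2\pi/N$. For an arc $I$, set

$$|I\rangle=c_n\int_Ie^{-in\phi}|\sqrt a\,e^{i\phi}\rangle\frac{d\phi}{2\pi},\qquad\chi_I(\eta)=\langle I|e^{i\eta\cdot Z_1}|I\rangle.$$

As in (12), $|\chi_I|\le\langle I|I\rangle\le1/N$. Write the two integration angles in $\chi_I$ as $\vartheta\pm\zeta$, so that $\vartheta\in I$ and $|\zeta|\le\pi/4$. Then $\chi_I=\frac{c_n^2}{4\pi^2}\iint_{I\times I}F$, with area element $2\,d\vartheta\,d\zeta$ and

$$F=\exp\left[-2in\zeta-\tfrac14|\eta|^2+a(e^{2i\zeta}-1)+i\sqrt{2a}\,e^{i\zeta}\,\eta\cdot\mathbf e(\vartheta)\right].\tag{17}$$

We use two bounds on $|F|$.

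- On each side of the square $I\times I$, we have $|F|=\exp(-\frac12|\sqrt a\,e^{i\phi}-z|^2)$ for a fixed $z$, where $\phi$ is the running angle. Measuring $\phi\in[-\pi,\pi]$ from the direction of $z$ gives $|\sqrt a\,e^{i\phi}-z|\ge\sqrt a|\phi|/\pi$. Each side integral is thus at most $\pi\sqrt{2\pi/a}$.
- Eq. (17) gives $|F|=\exp(-|\eta/2+\sqrt{2a}\sin\zeta\,\mathbf e(\vartheta)|^2)$. Hence $\int|F|\,d\zeta\le\sqrt{\pi/a}$ at fixed $\vartheta$.

Now $\partial_\vartheta F=i\sqrt{2a}\,e^{i\zeta}(\eta\cdot\dot{\mathbf e}(\vartheta))F$. Suppose that $\eta_I=\min_I|\eta\cdot\dot{\mathbf e}|>0$. Then $|\eta\cdot\dot{\mathbf e}|$ is concave on $I$, so its reciprocal has total variation at most $2/\eta_I$. One integration by parts in $\vartheta$ yields

$$|\chi_I(\eta)|\le\frac{c_n^2}{4\pi^2}\,\frac{4\pi\sqrt{2\pi/a}+4\sqrt{\pi/a}}{\sqrt{2a}\,\eta_I}\le\frac{2}{\sqrt a\,\eta_I}.\tag{18}$$

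The same estimate, with $b$ in place of $a$, holds for an arc $I'$ of the second mode.

The state $\psi_{I\times I'}=|I\rangle|I'\rangle$ is (11) with $f$ the indicator function of a cell. By (5) and the Plancherel formula for characteristic functions,

$$\|\psi_{I\times I'}\|_4^4=\frac1{2\pi}\int|\chi_I(M_1^T\xi)|^2\,|\chi_{I'}(M_2^T\xi)|^2\,d^2\xi.\tag{19}$$

We also use the following property of the characteristic function $\chi$ of any one-mode vector $\Phi$:

$$\int|\chi(\eta_0+s\eta)|^2ds\le\int|\chi(s\eta)|^2ds\qquad(\eta\ne0).\tag{20}$$

Indeed, in the representation where $\eta\cdot Z$ is diagonal, $\chi(\eta_0+s\eta)$ is, up to a phase, the Fourier transform of $\overline{\Phi(x)}\Phi(x+x_0)$ for some $x_0$. By Cauchy–Schwarz, the $L^2$ norm of this product is largest at $x_0=0$.

Let $(\phi_0,\phi_0')$ be the center of a cell and let $J_0=J(\phi_0,\phi_0')$. We call the cell *good* if $|J_0|\ge g\delta$. For a good cell, the vectors $\mathbf d_1=M_1\dot{\mathbf e}(\phi_0)$ and $\mathbf d_2=M_2\dot{\mathbf e}(\phi_0')$ have determinant $J_0\neq0$. We use the coordinates $s_j=\xi\cdot\mathbf d_j$, for which $ds_1ds_2=|J_0|\,d^2\xi$. Cramer's rule gives

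$$M_1\dot{\mathbf e}(\phi)=\frac{J(\phi,\phi_0')}{J_0}\,\mathbf d_1+\frac{\tau\sin(\phi-\phi_0)}{J_0}\,\mathbf d_2.$$

For $\phi\in I$ the first coefficient is at least $\frac12$, because $|\partial_\phi J|\le g$. The second has modulus at most $\varepsilon_1=|\tau|\delta/(2|J_0|)$. The analogous statement for the second mode holds with $\varepsilon_2=|1-\tau|\delta/(2|J_0|)$.

Since $uv\le g^2/4$, we have $\varepsilon_1\varepsilon_2\le1/16$. The regions $\Gamma_1=\{|s_1|\ge4\varepsilon_1|s_2|\}$ and $\Gamma_2=\{|s_2|\ge4\varepsilon_2|s_1|\}$ therefore cover the plane. On $\Gamma_1$ we have $(M_1^T\xi)_I\ge|s_1|/4$, so (18) gives

$$|\chi_I(M_1^T\xi)|\le\min\left(\frac1N,\frac{8}{\sqrt a\,|s_1|}\right).$$

The square of the right side has integral $32/(N\sqrt a)$ over $s_1$. The corresponding bound for $\chi_{I'}$ holds on $\Gamma_2$, which contains the line $s_1=0$. By (20), it follows that $\int|\chi_{I'}(M_2^T\xi)|^2ds_2\le32/(N\sqrt b)$ for every $s_1$. These two estimates bound the part of (19) over $\Gamma_1$. The part over $\Gamma_2$ is symmetric, and so

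$$\|\psi_{I\times I'}\|_4^4\le\frac{2}{2\pi|J_0|}\,\frac{32^2}{N^2\sqrt{ab}}\le\frac{52}{ND}.\tag{21}$$

Write $\psi_{n,m}=\psi_{\rm good}+\psi_{\rm bad}$, where the first term collects the good cells. There are at most $N^2$ of them, so $\|\psi_{\rm good}\|_4\le2.7\,N^{7/4}D^{-1/4}$. The other cells lie in $\{|J|<2g\delta\}$, so (12) and (14) give $\|\psi_{\rm bad}\|_2\le3.2\,N^{-1/4}$.

A projector $\Pi$ of rank $k$ on $A$ obeys $\|\Pi\Psi\|_2\le k^{1/4}\|\Psi\|_4$ by Cauchy–Schwarz. Projecting on the first $k$ Schmidt vectors, and setting $y=(D/k)^{1/8}$, we get

$$(\lambda_1+\cdots+\lambda_k)^{1/2}\le2.7\,N^{7/4}y^{-2}+3.2\,N^{-1/4}.$$

For $y\ge4$ we choose $N=\lfloor y\rfloor\ge4y/5$, and the right side is at most $6.1\,y^{-1/4}$. For $y<4$ this last quantity exceeds one. In all cases,

$$\lambda_1+\cdots+\lambda_k\le38\,(k/D)^{1/16}.\tag{22}$$

### 3.4 Schmidt modes of highly excited states

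We now fix $m$ and a transformation (5) with $\tau\ne0,1$, and let $n\to\infty$. Then $v>0$. By (7), this covers all stable couplings of (1). Let $\varphi_m$ be the normalized Hermite function, and define

$$w(y,\phi)=\frac1{\ell(\phi)}\,\varphi_m\!\left(\frac y{\ell(\phi)}\right)^2,\qquad \ell(\phi)=\sqrt{2(u^2\cos^2\phi+v^2\sin^2\phi)}.\tag{23}$$

This is a probability density for the measure $d\Lambda=dy\,d\phi/2\pi$. We will show that the reduced density matrix $\rho$ of $A$ is locally a Toeplitz matrix with symbol $w/\sqrt n$, in the spirit of [17].

We work in the frame (9) and in the eigenbasis of $N_A$. Set $\hat y=(N_A-|\tau|n)/\sqrt n$, with eigenvalues $y_j=(j-|\tau|n)/\sqrt n$, and $E=(x_A+ip_A)/\sqrt{2|\tau|n}$.

A fixed polynomial in $\hat y$ and $E$ connects $|n\rangle_1$ only to states $|n+j\rangle_1$ with $j$ bounded. Identify these states with the functions $e^{-i\epsilon j\phi}$ on the circle. The matrix elements of $(Q_1+i\epsilon P_1)/\sqrt{2n}$, and those of $E$, then converge to those of multiplication by $e^{i\phi}$. By (10), $\hat y$ converges in the same sense to $\sqrt2(u\cos\phi\,Q_2+\epsilon'v\sin\phi\,P_2)$. In the state $|m\rangle$ this quadrature has density $w(\cdot,\phi)$. Hence

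$$\langle\hat y^kE^l\rangle\longrightarrow\int y^ke^{il\phi}\,w\,d\Lambda\qquad(k,l\ge0).\tag{24}$$

The $y$-marginal of $w$ has Gaussian tails. It is therefore determined by its moments, and polynomials are dense in its $L^2$ space. In particular, the law of $\hat y$ converges to it weakly and with all moments. For a continuous compactly supported $h$ and a polynomial $\tilde h$,

$$|\langle(h-\tilde h)(\hat y)E^l\rangle|\le\|(h-\tilde h)(\hat y)\psi_{n,m}\|_2\,\|E^l\psi_{n,m}\|_2,$$

and the last factor stays bounded. Thus (24) remains true with $h(y)$ in place of $y^k$.

Moreover, $\langle j|E^l|j+l\rangle\to1$ uniformly for bounded $y_j$, and $\sum_j|\rho_{j+l,j}|\le1$. We deduce

$$\sum_jh(y_j)\rho_{j+l,j}\longrightarrow\int h(y)w_l(y)\,dy,\qquad w_l(y)=\int e^{il\phi}w(y,\phi)\frac{d\phi}{2\pi}.\tag{25}$$

Hermiticity extends this to $l<0$.

Next we compute the purity. The characteristic function of $|n\rangle$ is $\mathcal L_n(|\eta|^2/2)$, where $\mathcal L_n(x)=e^{-x/2}L_n(x)$ is a Laguerre function. We use three classical facts [18]:

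- $|\mathcal L_n(x)|\le1$ for $x\ge0$;
- $(nx)^{1/4}|\mathcal L_n(x)|$ is bounded by an absolute constant for $0<x\le n$;
- $(nx)^{1/4}\mathcal L_n(x)=\pi^{-1/2}\cos(2\sqrt{nx}-\pi/4)+o(1)$, locally uniformly in $x>0$.

Apply (19) to the full Fock states, with $x=|\tau||\xi|^2/2$. Since $M_2$ is invertible, the second factor has Gaussian decay, and the region $x>n$ is negligible. Elsewhere $\sqrt n\,\mathcal L_n^2=O(1/|\xi|)$, which is locally integrable. The Riemann–Lebesgue lemma replaces $\cos^2$ by $\frac12$, so

$$\sqrt n\operatorname{Tr}\rho^2\longrightarrow\frac{\sqrt{2/|\tau|}}{4\pi^2}\int\mathcal L_m\big(\tfrac12|M_2^T\xi|^2\big)^2\frac{d^2\xi}{|\xi|}=\int\frac{d\phi}{2\pi\ell(\phi)}\int\varphi_m^4\,dx=\int w^2d\Lambda.\tag{26}$$

The first equality uses polar coordinates, $|M_2^T\mathbf e(\phi)|=\ell(\phi)/\sqrt{2|\tau|}$, and the Plancherel identity $\int_0^\infty\mathcal L_m(s^2/2)^2ds=\pi\int\varphi_m^4dx$.

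Consider the function of $(y,l)\in\mathbb R\times\mathbb Z$ that equals $\sqrt n\,\rho_{j+l,j}$ for $y_j\le y<y_{j+1}$, and vanishes when an index is negative. Its squared $L^2$ norm is $\sqrt n\operatorname{Tr}\rho^2$. By (25) and (26), it converges weakly to $w_l(y)$ and its norm converges to the norm of that limit. It therefore converges strongly.

Now approximate $w$ within $\varepsilon$ in $L^2(d\Lambda)$ by a real cosine polynomial $\tilde w$ in $\phi$, whose coefficients are compactly supported step functions of $y$. Let $T_n$ have entries $(T_n)_{j+l,j}=\tilde w_l(y_j)$ when $y_j$ and $y_{j+l}$ lie in the same step, and zero otherwise. Strong convergence gives

$$\limsup_n\,n^{-1/4}\|\sqrt n\,\rho-T_n\|_{\rm HS}\le\varepsilon.$$

The matrix $T_n$ is a direct sum of finitely many Toeplitz blocks. The size of each is asymptotic to $\sqrt n$ times the length of its step. By Szegő's theorem [19], the eigenvalues of each block are asymptotically distributed as the values of its symbol. Hence $n^{-1/2}\operatorname{Tr}G(T_n)^2\to\int G(\tilde w)^2d\Lambda$ for every real Lipschitz function $G$ with $G(0)=0$.

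Hermitian Hilbert–Schmidt operators satisfy $\|G(T)-G(T')\|_{\rm HS}\le\operatorname{Lip}(G)\|T-T'\|_{\rm HS}$, as one sees by taking matrix elements between their two eigenbases. Letting $\varepsilon\to0$, we obtain

$$\frac1{\sqrt n}\sum_kG(\sqrt n\,\lambda_k)^2\longrightarrow\int G(w)^2d\Lambda.\tag{27}$$

By approximation and linearity, $G^2$ may be replaced by any continuous function with compact support in $(0,\infty)$. Thus the probability measures $\mathcal P_n=\sum_k\lambda_k\,\delta_{\sqrt n\lambda_k}$ converge vaguely on $(0,\infty)$ to the law of $w$ under $w\,d\Lambda$. That law has total mass one, so the convergence is weak. It has no atoms, so we may integrate the bounded function $x'\mapsto\mathbf 1_{x'>x}/x'$. We end up with the limiting distribution of the Schmidt modes:

$$\boxed{\ \lim_{n\to\infty}\frac{\#\{k:\lambda_k>x/\sqrt n\}}{\sqrt n}=\Lambda\{w>x\}\qquad\text{for every }x>0.\ }\tag{28}$$

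## 4 Quantum entanglement

### 4.1 Entanglement quantifiers

We begin with lower bounds on $S_v$. Jensen's inequality gives $S_v\ge-s^{-1}\ln\sum_k\lambda_k^{1+s}$. Inserting (16), letting $s\to0$ and using (14), we find

$$S_v\ge2\ln\frac g4-\ln\frac{2(1+2g)}{\pi\sqrt{ab}}=\ln D-\ln\left[\frac{32}\pi\Big(2+\frac1g\Big)\right].$$

Also, $\lambda_k\le1/k$ implies $S_v\ge\sum_k\lambda_k\ln k$. By (22),

$$\ln D-S_v\le\int_0^\infty\sum_{k\le De^{-s}}\lambda_k\,ds\le\int_0^\infty\min(1,38e^{-s/16})\,ds=16(1+\ln38)<75.$$

For the upper bound, suppose first that $a|\tau|\le D$ and $b|1-\tau|\le D$. Then (8) gives $\nu^2\le3D^2$. Gaussian states maximize the entropy at fixed covariance [14], so

$$S_v\le\int_{\nu-1/2}^{\nu+1/2}(1+\ln x)\,dx\le1+\ln\nu\le\tfrac12\ln(3e^2D^2).$$

Otherwise, exchanging the two modes if necessary, we may assume $a|\tau|>D$. By (10), $(N_A-\langle N_A\rangle)\psi_{n,m}$ is the sum of the two orthogonal vectors

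$$(uQ_1Q_2+\epsilon\epsilon'vP_1P_2)\psi_{n,m},\qquad\frac{u^2-v^2}{4|\tau|}(Q_2^2-P_2^2)\psi_{n,m}.$$

The first has norm at most $D$. Since $\langle(Q_2^2-P_2^2)^2\rangle=2b^2+\frac32\le8b^2$, the second has squared norm at most $g^4b^2/(2\tau^2)\le D^2/2$. The variance of $N_A$ is therefore at most $\frac32D^2$.

The entropy $S_v$ is at most the Shannon entropy of $N_A$. An integer random variable of variance $V$ has entropy at most $\frac12\ln[2\pi e(V+\frac1{12})]$ [20]. Hence $S_v\le\frac12\ln(3\pi eD^2+\pi e/6)$ in this case.

Collecting the estimates, we obtain, **for all $n,m\ge0$ and every transformation (5) with $g>0$,**

$$\boxed{\ \ln D-\min\left\{75,\ \ln\Big[\frac{32}\pi\Big(2+\frac1g\Big)\Big]\right\}\ \le\ S_v\ \le\ \frac12\ln\Big(\frac32+26D^2\Big).\ }\tag{29}$$

Together with $S_v\ge0$, this gives $|S_v-\ln(1+D)|\le76$ without exception. The constant $75$ is not optimized and serves only to make the bound uniform as $g\to0$. For $g\ge\frac12$ and $D\ge1$, Eq. (29) gives $-3.8\le S_v-\ln D\le1.7$.

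In the setting of Sec. 3.4 we can find the constant exactly. We have $S_v-\frac12\ln n=-\int\ln x\,d\mathcal P_n$. The integral $\int x\,d\mathcal P_n$ is bounded by (26). By concavity and Cauchy–Schwarz,

$$\int x^{-1/2}d\mathcal P_n=\frac{\operatorname{Tr}\rho^{1/2}}{n^{1/4}}\le\frac{\sum_j\rho_{jj}^{1/2}}{n^{1/4}}\le\langle1+\hat y^2\rangle^{1/2}\Big(\frac1{\sqrt n}\sum_j\frac1{1+y_j^2}\Big)^{1/2}=O(1).$$

Thus $\ln x$ is uniformly integrable, and $S_v-\frac12\ln n\to-\int w\ln w\,d\Lambda$. The mean of $\ln\ell$ over the circle is $\ln(g/\sqrt2)$. By Gauss's formula, the mean of $1/\ell$ is $1/[\sqrt2\operatorname{AGM}(u,v)]$, where AGM is the arithmetic–geometric mean. Setting $\mathcal E_m=-\int\varphi_m^2\ln\varphi_m^2\,dx$, we conclude that **for fixed $m$ and $\tau\ne0,1$, as $n\to\infty$,**

$$\boxed{\ S_v=\ln\Big(g\sqrt{\frac n2}\Big)+\mathcal E_m+o(1),\qquad K=\frac{\sqrt{2n}\,\operatorname{AGM}(u,v)}{\int\varphi_m^4\,dx}\,\big(1+o(1)\big).\ }\tag{30}$$

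The same formulas hold with $n$ and $m$ exchanged.

As a check, a beam splitter has $u=v=\sqrt{\tau(1-\tau)}$. With $\mathcal E_0=\frac12\ln(\pi e)$, Eq. (30) returns the binomial entropy $\frac12\ln[2\pi en\tau(1-\tau)]$ of [9].

It is known that $\mathcal E_m=\ln(\pi\sqrt{2m})-1+o(1)$ [21]. Letting $n\to\infty$ and then $m\to\infty$ therefore gives $S_v-\ln(\pi D)\to-1$ at every stable coupling. For comparison, the WKB estimate of [10], obtained in a different regime, reads $\ln(\pi D)$ in our notation.

### 4.2 Asymmetry and anisotropy effect

The asymmetry $|n-m|$ enters (29) through $2D=g\sqrt{(n+m+1)^2-(n-m)^2}$. For a fixed Hamiltonian, the entropy is $\ln(n+m)+O(1)$ when $n=m$, and only $\frac12\ln(n+m)+O(1)$ when one quantum number vanishes.

For the anisotropy, Eqs. (4) and (7) give

$$g^2-1=\frac{(\kappa_1-\kappa_2)^2\,(\omega_c^2-\kappa_1\kappa_2)}{\kappa_1\kappa_2\,(\sigma_1-\sigma_2)^2}.\tag{31}$$

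Isotropic oscillators have $g=1$. By (30), the difference between $S_v$ and its isotropic value tends to $\ln g$ as $n\to\infty$. For $R\ne1$, Eq. (31) shows that

$$g>1\quad\Longleftrightarrow\quad r^2>\frac R{1+R}.\tag{32}$$

This threshold always lies inside the stable range $r^2<\min(1,R)$. Below it, anisotropy lowers the entanglement of highly excited states, in agreement with the maximum at isotropy reported in [4] for $n\ne m$. Above it, the conclusion is reversed.

### 4.3 Magnetic coupling effect

For $r\to0$ and $R\to1$, Eq. (7) reduces to $g\simeq\cos\theta$, where $\tan\theta\simeq(1-R)/(4r)$ defines the mixing angle of [4]. The plateau $g\simeq1$ for $r\gg|1-R|$ corresponds to the freezing of entanglement observed there.

For $R\neq1$ this plateau does not persist. As $\omega_c$ approaches $\omega_<=\min(\omega_1,\omega_2)$, one of the $\kappa_j$ vanishes and $g$ diverges as $(\omega_<-\omega_c)^{-1/4}$. Eq. (29) then gives

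$$S_v=\frac12\ln(ab)-\frac14\ln\Big(1-\frac{\omega_c}{\omega_<}\Big)+O(1),\tag{33}$$

with an error that depends on $R$ but not on $(n,m)$. This extends the ground-state divergence of [2] to every level.

In the same limit $v/u\to0$, because $uv\le\frac14$. By (30), $\lim_ne^{S_v}/K$ is proportional to $(u+v)/\operatorname{AGM}(u,v)$, which then diverges. The purity bound $S_v\ge\ln K$ therefore cannot yield (29), even if $K$ is known exactly.

## 5 Dynamics of entanglement

Suppose now that the oscillators start in the Fock state $|n,m\rangle$ of the uncoupled Hamiltonian. Their Heisenberg operators have the form (5), with $Z_j=(\sqrt{\omega_j}\,x_j,\,p_j/\sqrt{\omega_j})^T$ taken at $t=0$. This defines a function $g(t)$, and (29) holds at every time. No stability assumption is needed, and the parameters may depend on time.

Applying (29) to both $(n,m)$ and $(0,0)$, we find that whenever $g(t)\ge1$,

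$$S_v^{(n,m)}(t)=S_v^{(0,0)}(t)+\tfrac12\ln\left[(2n+1)(2m+1)\right]+O(1),\tag{34}$$

with an absolute bound on the error. The linear and logarithmic growth laws of [3] thus carry over to all Fock states. The linear case is covered by [12]. The logarithmic case confirms, for two modes and Fock initial states, a conjecture of Hackl, Bianchi, Modak and Rigol [22].

For $R=1$, the angular momentum commutes with the rest of (1), and $g(t)=|\sin2\omega_ct|$. The largest entropy reached is then $\frac12\ln(ab)+O(1)$. At large quantum numbers it is not a function of $n+m$ alone, contrary to what was suggested in [4].

We finally examine the revivals for $R\ne1$ in the stable range. The exact evolution is

$$\begin{aligned}X(t)&=\mathsf S\cos(\Sigma t)\mathsf S^{-1}X+\mathsf S\sin(\Sigma t)\mathsf S^TY,\\ Y(t)&=\mathsf S^{-T}\cos(\Sigma t)\mathsf S^TY-\mathsf S^{-T}\sin(\Sigma t)\mathsf S^{-1}X.\end{aligned}\tag{35}$$

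Up to a constant invertible right factor, $M_j(t)$ consists of the $(1,j)$ entries of these four blocks. Write $\mathsf S=\left(\begin{smallmatrix}\alpha_1&\alpha_2\\ \beta_1&\beta_2\end{smallmatrix}\right)$ and $s_j=\sin\sigma_jt$. Below, $u,v,\tau$ denote the stationary values (7). Since $u>v>0$, the Appendix shows that all entries of $\mathsf S$ are nonzero and that $|\alpha_1\beta_1|\ne|\alpha_2\beta_2|$.

If $M_1(t)=0$, the sine blocks give $\alpha_1^2s_1+\alpha_2^2s_2=\beta_2^2s_1+\beta_1^2s_2=0$, so $s_1=s_2=0$. The cosine block then requires $\tau\cos\sigma_1t+(1-\tau)\cos\sigma_2t=0$. This is impossible because $\tau\ne\frac12$.

For $M_2(t)=0$, the sine blocks require $\alpha_1\beta_1s_1+\alpha_2\beta_2s_2=\alpha_2\beta_2s_1+\alpha_1\beta_1s_2=0$, which again means $s_1=s_2=0$. The cosine entries vanish exactly when $\cos\sigma_1t=\cos\sigma_2t$. Consequently,

$$g(t)=0\quad\Longleftrightarrow\quad(\sigma_1-\sigma_2)t\in2\pi\mathbb Z\ \text{ and }\ (\sigma_1+\sigma_2)t\in2\pi\mathbb Z.\tag{36}$$

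The approximation of [4] retains only the first condition. It predicts a return to a separable state at each $t_l=2\pi l/(\sigma_1-\sigma_2)$. If $\sigma_1/\sigma_2$ is irrational, however, (36) shows that $g(t)>0$ for all $t>0$. By (29), the entropy at any such time diverges with the quantum numbers.

To estimate the effect, set $\omega_2=1$ and let $r\to0$, $R\to1$. By (3), the matrix $\mathsf G=\mathsf S\mathsf S^T$ tends to the identity. At $t=t_l$, the blocks in (35) are $\cos\sigma_1t_l$ times the identity and $\pm\mathsf G^{\pm1}\sin\sigma_1t_l$. Hence $M_1$ is a rotation up to $o(1)$, and both singular values of $M_2$ are $(1+o(1))|\mathsf G_{12}\sin\sigma_1t_l|$. The Appendix gives $|\mathsf G_{12}|=(u-v)|\det\mathsf S|\simeq r|1-R|/4$. Uniformly in $l$, we obtain

$$g(t_l)=\tfrac12\,r\,|1-R|\,|\sin\sigma_1t_l|\,\big(1+o(1)\big).\tag{37}$$

Even at weak coupling and near resonance, the revival is therefore lost once $\sqrt{ab}\gg1/g(t_l)$.

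## 6 Conclusion

We have studied the excited states of two magnetically coupled oscillators without the weak-coupling and near-resonance approximations. Their von Neumann entropy equals $\ln[1+g\sqrt{(n+1/2)(m+1/2)}]$ up to an absolute constant. The proof applies to any two-mode linear canonical transformation, so it also covers position couplings, beam splitters and parametric amplifiers.

When one mode is highly excited, we have obtained the limiting distribution of the Schmidt modes and the exact asymptotics of both quantifiers. These results give a coupling threshold above which anisotropy enhances the entanglement, and the excitation scale at which revivals are lost. The exact constant term of $S_v$ when $n$ and $m$ grow at comparable rates remains open. In that regime we have only the bounds (29).

## Appendix: Transformation matrix $\mathsf S$

We derive (7). Write $\mathsf S=\left(\begin{smallmatrix}\alpha_1&\alpha_2\\ \beta_1&\beta_2\end{smallmatrix}\right)$ and $d=\det\mathsf S$. Then $M_1=\operatorname{diag}(\alpha_1,\beta_2/d)$ and $M_2=\operatorname{diag}(\alpha_2,-\beta_1/d)$, so that

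$$\tau=\frac{\alpha_1\beta_2}d,\qquad\{u,v\}=\left\{\frac{|\alpha_1\beta_1|}{|d|},\frac{|\alpha_2\beta_2|}{|d|}\right\}.\tag{A.1}$$

Eqs. (3) and (4) give $\sigma_1\sigma_2=\kappa_1\kappa_2$, $d^2=\kappa_2/\kappa_1$ and

$$\sigma_{1,2}^2=\frac{\omega_1^2+\omega_2^2}2+\omega_c^2\pm\frac\Delta2,\qquad\Delta^2=(\omega_1^2-\omega_2^2)^2+8\omega_c^2(\omega_1^2+\omega_2^2).\tag{A.2}$$

(The corresponding expression in [4] omits a factor $1-r^2$ in one term, which is immaterial at weak coupling.) The $(1,1)$ entry of $\mathsf{TV}=\mathsf S\Sigma^2\mathsf S^{-1}$ reads $\omega_1^2+\omega_c^2=\tau\sigma_1^2+(1-\tau)\sigma_2^2$. This gives the value of $\tau$ in (7).

Next, the $(1,2)$ entries of $\mathsf T=\mathsf S\Sigma\mathsf S^T$ and $\mathsf{TVT}=\mathsf S\Sigma^3\mathsf S^T$ are

$$\sum_j\sigma_j\alpha_j\beta_j=\omega_c,\qquad\sum_j\sigma_j^3\alpha_j\beta_j=\omega_c(\omega_1^2+2\omega_2^2+\omega_c^2).$$

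With $W=\omega_1^2+3\omega_2^2$, their solution is

$$\alpha_1\beta_1=\frac{\omega_c(\Delta+W)}{2\Delta\sigma_1},\qquad\alpha_2\beta_2=\frac{\omega_c(\Delta-W)}{2\Delta\sigma_2}.\tag{A.3}$$

These two numbers have opposite signs, since $W^2-\Delta^2=8\kappa_2^2(\omega_1^2+\omega_2^2)>0$. Therefore

$$(u\pm v)\,|d|=|\alpha_1\beta_1\mp\alpha_2\beta_2|=\frac{\omega_c\,|W-(\sigma_1\mp\sigma_2)^2|}{2\kappa_1\kappa_2\,(\sigma_1\mp\sigma_2)}.\tag{A.4}$$

By (4), $W-(\sigma_1\mp\sigma_2)^2=2\kappa_2(\kappa_2\pm\kappa_1)$, and (7) follows. The lower sign in (A.4) also gives $|(\mathsf S\mathsf S^T)_{12}|=(u-v)|d|$.

## References

[1] R. Horodecki, P. Horodecki, M. Horodecki and K. Horodecki, Rev. Mod. Phys. **81**, 865 (2009).

[2] L. Rebón and R. Rossignoli, *Entanglement of two harmonic modes coupled by angular momentum*, arXiv:1112.1441.

[3] L. Rebón, N. Canosa and R. Rossignoli, *Dynamics of entanglement between two harmonic modes in stable and unstable regimes*, arXiv:1404.4611.

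[4] R. Hab-arrih, A. Jellal and A. Merdaci, *Dynamics of non-Gaussian entanglement of two magnetically coupled modes*, arXiv:2108.04129.

[5] D. N. Makarov, Phys. Rev. E **97**, 042203 (2018).

[6] N. L. Harshman and W. F. Flynn, arXiv:0912.4603; A. Jellal, F. Madouri and A. Merdaci, arXiv:1106.3894.

[7] R. Hab-arrih, A. Ghaba and A. Jellal, *Quantum steering and entanglement for coupled systems: exact results*, arXiv:2411.07010.

[8] A. Ghaba, R. Hab-arrih, E. Atmani and A. Slaoui, *Dynamics of quantum entanglement in two time-dependent coupled harmonic oscillators*, arXiv:2606.29617.

[9] S. Stanisic, N. Linden, A. Montanaro and P. S. Turner, *Generating entanglement with linear optics*, arXiv:1702.05209.

[10] H. Duan, A. Kovner and V. V. Skokov, *Classical entanglement and entropy*, arXiv:2301.05735.

[11] H. Abdul-Rahman, R. Sims and G. Stolz, arXiv:2404.05527.

[12] G. De Palma and L. Hackl, arXiv:2107.11064.

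[13] J. Janszky, P. Domokos and P. Adam, Phys. Rev. A **48**, 2213 (1993).

[14] A. S. Holevo, M. Sohma and O. Hirota, Phys. Rev. A **59**, 1820 (1999); C. Weedbrook et al., Rev. Mod. Phys. **84**, 621 (2012).

[15] M. Reed and B. Simon, *Methods of Modern Mathematical Physics II* (Academic Press, 1975), Appendix to Sec. IX.4.

[16] C. D. Sogge and E. M. Stein, Invent. Math. **82**, 543 (1985); D. H. Phong and E. M. Stein, Acta Math. **179**, 105 (1997).

[17] M. Kac, W. L. Murdock and G. Szegő, J. Rational Mech. Anal. **2**, 767 (1953); P. Tilli, Linear Algebra Appl. **278**, 91 (1998).

[18] G. Szegő, *Orthogonal Polynomials* (AMS, 1975), Eq. (7.21.3) and Theorem 8.22.1; S. Thangavelu, *Lectures on Hermite and Laguerre Expansions* (Princeton, 1993), Lemma 1.5.3.

[19] U. Grenander and G. Szegő, *Toeplitz Forms and Their Applications* (University of California Press, 1958), Ch. 5.

[20] T. M. Cover and J. A. Thomas, *Elements of Information Theory* (Wiley, 1991), Sec. 9.7.

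[21] W. Van Assche, R. J. Yáñez and J. S. Dehesa, J. Math. Phys. **36**, 4106 (1995).

[22] L. Hackl, E. Bianchi, R. Modak and M. Rigol, *Entanglement production in bosonic systems: linear and logarithmic growth*, arXiv:1710.04279.
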